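\documentclass[draftclsnofoot,onecolumn,12pt]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\hcal}{\mathcal{H}}
\newcommand{\ecal}{\mathcal{E}}
\newcommand{\fcal}{\mathcal{F}}
\newcommand{\Fb}{\mathbb{F}}

\title{A Short Proof of the $O(\log^2\Gamma)$ Bound for\\
Pliable Index Coding via Conflict-Free Colorings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In pliable index coding (PICOD), a server broadcasts to receivers that already
know some of its messages, and each receiver is content with any one message
that it lacks. The sets of missing messages are the edges of a hypergraph.
Suppose that there are $m$ messages and that no edge meets more than $\Gamma$
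other edges. Krishnan, Mathew and Kalyanasundaram proved that the conflict-free
covering number of the hypergraph, and hence the optimal code length, is
$O(\log^2\Gamma)$. Their proof invokes a theorem of Pach and Tardos for the large
edges and treats the small edges in separate size classes. We give the following.
\begin{itemize}
\item A three-paragraph proof of their theorem, with the explicit bound
$4(\lceil\log_2(\Gamma+1)\rceil+2)^2$. One random coloring procedure serves all
edges. The only tool is a single application of the Local Lemma, whose proof is
included.
\item By the same method, a code of length
$O((t+\log\Gamma)\log\min\{m,\Gamma\})$ when each receiver wants $t$ messages,
over every finite field and for edges of all sizes.
\end{itemize}
\end{abstract}

\section{Introduction}
Index coding, due to Birk and Kol \cite{BiK}, asks how many broadcast symbols a
server with $m$ messages needs in order to serve $n$ receivers, each of which
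knows some of the messages and wants a specified further one. In the pliable
version of Brahma and Fragouli \cite{BF}, any new message will do. This freedom
shortens the code greatly. Brahma and Fragouli showed that $O(\log^2 n)$ symbols
are enough when $m$ is polynomial in $n$. Song and Fragouli \cite{SF} reached this
length for all $m$ with a deterministic algorithm, and obtained
$O(t\log n+\log^2 n)$ when each receiver wants $t$ messages.

A coloring of the vertices of a hypergraph is \emph{conflict-free} if every edge
contains some color exactly once. The notion goes back to Even et al.\
\cite{ELRS}, and Pach and Tardos \cite{PT} studied it for general hypergraphs.
Krishnan, Mathew and Kalyanasundaram \cite{KMK} connected it to PICOD. They allow
a collection of colorings, in which each edge needs a unique color in only one of
the colorings, and they call the least total number of colors the
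\emph{conflict-free covering number}. Their main theorem \cite[Theorem 2]{KMK}
bounds this number by $O(\log^2\Gamma)$ when each edge meets at most $\Gamma$
others. A different bound on the code length, by the maximum vertex degree, was
later given in \cite{SSK}.

In this work we give a simpler proof of the theorem of \cite{KMK}. We mark one
vertex in every edge, after which each edge contains between $1$ and $\Gamma+1$
marked vertices. Giving each marked vertex color $j$ with probability $2^{-j}$
then succeeds on any given edge with constant probability, and $O(\log\Gamma)$
repetitions suffice. The marking step and the use of geometrically distributed
colors come from \cite{PT}, and the sampling and repetition have close precedents
in \cite{BGI,BG}. Our contribution is to combine these steps so that both the hard
estimate of \cite{PT} and the case analysis of \cite{KMK} become unnecessary.

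The paper is organized as follows.
\begin{itemize}
\item Section \ref{sec:picod} fixes the PICOD model.
\item Section \ref{sec:scalar} recalls conflict-free collections, proves the
$O(\log^2\Gamma)$ bound (Theorem \ref{thm:main} and Corollary \ref{cor:main}), and
compares the proof with earlier ones.
\item Section \ref{sec:t}, which is not needed for the main theorem, applies the
method to $t$ requests (Theorem \ref{thm:t}).
\item The Appendix states the probabilistic tools and proves the Local Lemma in
the form we use.
\end{itemize}

\textit{Notations:} We write $[n]=\{1,\ldots,n\}$, and $\log$ has base $2$. A
hypergraph $\hcal=(V,\ecal)$ is finite and has nonempty edges. Throughout,
$\Gamma\geq 1$ is an integer such that each edge meets at most $\Gamma$ other
edges, and
\[
h\triangleq\lceil\log(\Gamma+1)\rceil+2,\qquad\text{so that}\qquad
2^h\geq 4(\Gamma+1).
\]
Asymptotic statements assume $m,\Gamma\geq 2$.

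\section{The PICOD Model}
\label{sec:picod}
A server holds messages $x_v$, $v\in V=[m]$, from a finite field $\Fb$. A receiver
is identified with its \emph{request-set} $E\subseteq V$: it knows $x_v$ exactly
when $v\notin E$. The $n$ request-sets are the edges of the \emph{PICOD
hypergraph} $\hcal=(V,\ecal)$. A scalar linear \emph{pliable index code} (PIC) of
length $\ell$ is a list of $\ell$ linear combinations of the messages from which
each receiver $E$, using the messages it knows, can compute $x_v$ for some
$v\in E$. It is a \emph{$t$-request PIC} if each receiver $E$ can compute at least
$\min\{t,|E|\}$ such messages.

\section{Scalar PICs from Conflict-Free Collections}
\label{sec:scalar}
We first recall the covering number and its relation to code length. We then prove
the main bound.

\subsection{Conflict-free collections and PICOD}
\begin{definition}[Conflict-free collection, covering number \cite{KMK}]
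Colorings $C^p:V\to[L_p]$, $p\in[P]$, form a \emph{conflict-free collection} for
$\hcal$ if, for every $E\in\ecal$, some $C^p$ uses some color exactly once on $E$.
The \emph{conflict-free covering number} $\alpha_{CF}(\hcal)$ is the least value
of $\sum_{p}L_p$ over all such collections.
\end{definition}

\begin{lemma}[\cite{KMK}]
\label{lem:code}
Over every finite field, $\hcal$ has a PIC of length $\alpha_{CF}(\hcal)$.
\end{lemma}
\begin{IEEEproof}
For each color class of each coloring, transmit the sum of the messages in the
class. Every request-set meets some class in exactly one vertex. The receiver
knows the other terms of that sum and subtracts them.
\end{IEEEproof}

\subsection{An upper bound on $\alpha_{CF}(\hcal)$}
\begin{theorem}
\label{thm:main}
If each edge of $\hcal$ meets at most $\Gamma$ other edges, then $\hcal$ has a
conflict-free collection of $4h$ colorings with $h$ colors each. Hence
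\[
\alpha_{CF}(\hcal)\leq 4\bigl(\lceil\log(\Gamma+1)\rceil+2\bigr)^2=O(\log^2\Gamma).
\]
\end{theorem}
\begin{IEEEproof}
Let every edge mark one of its vertices, and let $T$ be the set of marked
vertices. A vertex of $E\cap T$ was marked either by $E$ or by an edge that meets
$E$. Thus $1\leq|E\cap T|\leq\Gamma+1$ for every edge $E$.

Give each vertex of $T$, independently, color $j$ with probability $2^{-j}$ for
$j\in[h-1]$, and color $h$ with the remaining probability. Give all other vertices
color $h$. For an edge $E$, put $s=|E\cap T|$ and $j=\lceil\log s\rceil+1$. Then
$j\in[h-1]$, and $\mu=s2^{-j}$ lies in $(\frac14,\frac12]$. By Bernoulli's
inequality, color $j$ appears exactly once on $E$ with probability
\begin{equation}
\label{eq:one}
s2^{-j}(1-2^{-j})^{s-1}\geq\mu(1-\mu)\geq\tfrac{3}{16}.
\end{equation}

Take $4h$ such colorings independently, and let $A_E$ be the event that none of
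them uses this color $j$ exactly once on $E$. As $(13/16)^4<1/2$,
\[
\Pr[A_E]\leq(13/16)^{4h}<2^{-h}\leq\frac{1}{4(\Gamma+1)}.
\]
The event $A_E$ is determined by the colors of the vertices of $E$. By the Local
Lemma (Lemma \ref{lem:local}), there is an outcome in which no $A_E$ occurs, and
its colorings form a conflict-free collection.
\end{IEEEproof}

Sending all $m$ messages is always a PIC, so Lemma \ref{lem:code} gives the coding
result \cite[Corollary 1]{KMK}.

\begin{corollary}
\label{cor:main}
Over every finite field, and in particular over $\Fb_2$, $\hcal$ has a scalar
linear PIC of length $\min\{4h^2,m\}=O(\min\{\log^2\Gamma,m\})$.
\end{corollary}

\begin{remark}
The proof gives a randomized polynomial-time algorithm. Sample the $4h$ colorings,
and while some $A_E$ occurs, resample all the colors of the vertices in $E\cap T$.
By Theorem \ref{thm:MT}, the expected number of resampling steps is at most
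$n/\Gamma$.
\end{remark}

\subsubsection*{Comparison with earlier proofs}
The proof in \cite{KMK} splits the edges at size $2\ln\Gamma-1$. For the large
edges it quotes \cite[Theorem 1.2]{PT}: if all edges have size at least $2r-1$,
then there is a conflict-free coloring with $O(r\Gamma^{1/r}\log\Gamma)$ colors.
The small edges are divided into $O(\log\log\Gamma)$ size classes. Each class gets
its own random construction and its own application of the Local Lemma, and the
costs are summed.

Much of the work in that argument lies inside the quoted theorem, whose proof is
also presented, for list colorings, in \cite[Theorem 23]{GM}. It marks $2r-1$
vertices in each edge and colors the marked vertices by a geometric distribution.
It then bounds the failure probability of an edge by counting set partitions, in
two cases, bounds the probability that a color is too large, and applies the Local
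Lemma. The partition count and the restriction to large edges are needed because a
\emph{single} coloring has to fail with probability $O(1/\Gamma)$. For a
collection, a constant success probability is enough. We can therefore use the
marking step with $r=1$, which applies to every edge, and replace both estimates
by \eqref{eq:one}. No small edges are left over for separate treatment.

Isolating one element of a set of unknown size by trying all the rates $2^{-j}$ is
the idea of the Decay protocol of Bar-Yehuda, Goldreich and Itai \cite{BGI}.
Random sampling at a rate matched to the edge size is also used for PICOD in
\cite{BF} and in \cite[Claim 1]{KMK}. The closest precedent for our second and
third paragraphs is the work of B\"artschi and Grandoni \cite{BG} on conflict-free
multi-colorings, in which a vertex may receive several colors. They obtain
$O(\log^2 n)$ colors by adapting the result of \cite{PT}, and $O(\log n\log m)$
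colors by a further argument. As we recall it, that argument uses the Local Lemma
and colors of geometrically decreasing density, and its bound is in terms of
$\Gamma$ and the largest edge size. We claim no novelty for any of these
individual steps.

\section{Several Requests per Receiver}
\label{sec:t}
For $t$ requests, \cite[Theorems 6 and 7]{KMK} give codes of length
$O((t+\log\Gamma)\log m)$, provided that either the field or all the edges are
large. Marking lets us replace $m$ by $\min\{m,\Gamma\}$ inside the logarithm, and
random linear combinations remove both provisos. The subsampling below follows the
partitioning lemma of \cite{KMK}. Our statement concerns code length only, and not
the $t$-strong coloring parameters defined there.

\begin{theorem}
\label{thm:t}
For every $t\geq1$ and every finite field $\Fb$, $\hcal$ has a $t$-request PIC of
length $37k(J+1)$, where $k=t+h+1$ and $J=\lceil\log\min\{m,\Gamma+1\}\rceil$.
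This length is $O((t+\log\Gamma)\log\min\{m,\Gamma\})$.
\end{theorem}
\begin{IEEEproof}
Let every edge $E$ mark $\min\{t,|E|\}$ of its vertices, and let $T$ be the set of
marked vertices. As before,
\[
\min\{t,|E|\}\leq|E\cap T|\leq\min\{m,t(\Gamma+1)\}\leq t2^J.
\]
For $0\leq j\leq J$ and $v\in T$, put $v$ in a set $S_j$ with probability $2^{-j}$,
and pick a uniformly random vector $g_{j,v}\in\Fb^{37k}$. All these choices are
independent. The server transmits the $J+1$ vectors $\sum_{v\in S_j}x_vg_{j,v}$.

Fix an edge $E$. Let $j\geq0$ be the least integer with
$\mu=|E\cap T|2^{-j}\leq24k$, so that $j\leq J$, and put $X=|E\cap S_j|$. If $j=0$,
then $X=|E\cap T|=\mu$. If $j>0$, then $12k<\mu\leq24k$, and Theorem
\ref{thm:chernoff} with $\delta=1/2$ gives $6k<X<36k$ except with probability
$2e^{-k}$. In both cases,
\[
\min\{t,|E|\}\leq X\leq36k
\]
holds except with probability at most $2e^{-k}$. Given such an $S_j$, the vectors
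$g_{j,v}$, $v\in E\cap S_j$, are linearly dependent with probability at most
$\sum_{i=0}^{X-1}|\Fb|^{i-37k}\leq2^{-k}$. When they are independent, the receiver
subtracts the terms it knows and solves for all $X$ messages indexed by
$E\cap S_j$.

Let $A_E$ be the event that $X$ is outside the stated range or that these vectors
are dependent. It is determined by the choices made at the vertices of $E$, and
$\Pr[A_E]\leq3\cdot2^{-k}<2^{-h}$. By Lemma \ref{lem:local}, some outcome avoids
every $A_E$.
\end{IEEEproof}

\section{Discussion}
The $O(\log^2\Gamma)$ bound follows from marking one vertex per edge, the estimate
\eqref{eq:one}, and the Local Lemma. Its order is best possible for $\alpha_{CF}$.
Indeed, Alon, Bar-Noy, Linial and Peleg \cite{ABLP} give hypergraphs with $n$ edges
for which $\Omega(\log^2 n)$ vertex sets are needed if every edge is to meet one of
them in exactly one vertex. The color classes of a conflict-free collection have
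this property, and $\Gamma=n-1$ is always admissible. This lower bound does not
apply to general pliable index codes, whose receivers may combine several
transmissions. We also do not know a proof of Theorem \ref{thm:main} that avoids
the Local Lemma altogether.

\appendices
\section{Probabilistic Tools}
Theorem \ref{thm:main} uses only the following form of the Local Lemma of
Erd\H{o}s and Lov\'asz. We include the standard induction.

\begin{lemma}[Local Lemma \cite{EL}]
\label{lem:local}
Attach independent random variables to the vertices of $\hcal$. For each edge $E$,
let $A_E$ be an event determined by the variables at the vertices of $E$, with
$\Pr[A_E]\leq\frac{1}{4(\Gamma+1)}$. Then with positive probability no $A_E$
occurs.
\end{lemma}
\begin{IEEEproof}
Put $\varepsilon=\frac{1}{2(\Gamma+1)}$. For $\fcal\subseteq\ecal$, let $q(\fcal)$
be the probability that no $A_F$ with $F\in\fcal$ occurs. We show by induction on
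$|\fcal|$ that $q(\fcal\cup\{E\})\geq(1-\varepsilon)q(\fcal)$ for every edge
$E\notin\fcal$. Let $\fcal'$ consist of the edges of $\fcal$ that are disjoint from
$E$. Adding the at most $\Gamma$ other edges of $\fcal$ one at a time, the
induction hypothesis gives
$q(\fcal)\geq(1-\varepsilon)^{\Gamma}q(\fcal')\geq q(\fcal')/2$. Since $A_E$ is
independent of the family of events $\{A_F:F\in\fcal'\}$,
\[
q(\fcal)-q(\fcal\cup\{E\})\leq\Pr[A_E]\,q(\fcal')\leq\varepsilon\,q(\fcal).
\]
This completes the induction, and $q(\ecal)\geq(1-\varepsilon)^{|\ecal|}>0$.
\end{IEEEproof}

The next two results are used only for the algorithm and for Theorem \ref{thm:t},
respectively.

\begin{theorem}[Moser and Tardos \cite{MT}]
\label{thm:MT}
In the setting of Lemma \ref{lem:local}, sample all the variables, and repeatedly
resample the variables of some edge $E$ for which $A_E$ occurs. This process
reaches an outcome in which no $A_E$ occurs after at most $|\ecal|/\Gamma$
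resampling steps in expectation.
\end{theorem}

\begin{theorem}[Chernoff bound {\cite[Corollary 4.6]{MU}}]
\label{thm:chernoff}
If $X$ is a sum of independent $\{0,1\}$-valued random variables and has mean
$\mu$, then $\Pr[|X-\mu|\geq\delta\mu]\leq2e^{-\mu\delta^2/3}$ for $0<\delta<1$.
\end{theorem}

\end{document}
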